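\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Yb}{\bar{Y}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Knr}{K^{\rm nr}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sw}{Sw}
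\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\disc}{disc}

\title{The conductor exponents of Picard curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all conductor exponents of Picard curves, at every prime of every
number field. Over $\QQ$ the exponent $f_3$ takes exactly the values
$4,\ldots,13,15,17,19,21$, and $f_2$ takes exactly the even values from $0$ to
$22$. This is a special case of results on superelliptic curves of odd prime
degree $\ell$ and arbitrary genus. For these we find the complete list of
exponents at the primes not dividing $\ell$, and at all primes if $\ell\leq 5$.
For every $\ell$ we find the complete list of Swan conductors.
\end{abstract}

\section{Introduction}

The conductor of a smooth projective curve $Y$ over a number field $K$ is an
ideal $\prod_\p\p^{f_\p}$. The {\em conductor exponent} $f_\p$ measures the
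ramification at $\p$ of the Tate module of the Jacobian of $Y$. Brumer and
Kramer (\cite{BK}, Theorem 6.2) bounded it in terms of the genus and the
absolute ramification index of $\p$. In a family of curves of fixed genus over
$K$ it therefore takes finitely many values, and one may ask for the list.

We answer this question for {\em Picard curves}, that is, for the curves of
genus $3$ with an equation
\[
   Y:\; y^3=F(x),\qquad F\in K[x]\ \text{separable of degree } 4.
\]
For $K=\QQ$, B\"orner, Bouw and Wewers (\cite{BBW}, Theorem 1.1) proved that
$f_3\geq4$, that $f_2\neq1$, and that $f_p\in\{0,2,4,6\}$ for $p\geq5$. The
bounds of \cite{BK} are $f_2\leq28$ and $f_3\leq21$. It is suggested in
\cite{BBW} that more precise lists should be obtainable at $2$ and $3$. Bouw,
Koutsianas, Sijsling and Wewers \cite{BKSW} compiled a database of Picard
curves, and proved lower bounds for the twists of $y^3=x^4-1$. (They also admit
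twists which have no equation of the above form over $K$. We keep the
definition of \cite{BBW}.) Our main result is the following.

\begin{theorem}\label{thm:picard}
Let $K$ be a number field and $\p$ a prime of $K$ above $p$, with ramification
index $e$. The values taken by $f_\p$ on the Picard curves over $K$ are
precisely the following.
\begin{enumerate}[(a)]
\item For $p=3$ and $e$ odd: all integers from $4$ to $6e+6$, and all odd
  integers from $6e+7$ to $15e+6$.
\item For $p=3$ and $e$ even: all even integers from $0$ to $15e+6$.
\item For $p=2$: all even integers from $0$ to $16e+6$, except the integers
  $8j+6$ with $e<j<2e$.
\item For $p\geq5$: the integers $0,2,4,6$.
\end{enumerate}
The values at finitely many primes can be prescribed independently.
\end{theorem}

For $K=\QQ$ the exact lists are thus
\[
   f_2\in\{0,2,4,\ldots,22\},\qquad f_3\in\{4,5,\ldots,13,15,17,19,21\}.
\]

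The proof works in every genus. Let $\ell$ be an odd prime. A
{\em superelliptic curve of degree $\ell$ and rank $N\geq1$} is a curve
$y^\ell=F(x)$ whose projection to the $x$-line has $N+2$ branch points. Its
genus is $g=(\ell-1)N/2$, and Picard curves are the case $\ell=N=3$. For an
integer $n\geq 0$ with $p$-adic expansion $n=\sum_k r_kp^k$ we put, as in
\cite{BK},
\[
   \lambda_p(n):=\sum_k kr_kp^k .
\]

\begin{theorem}\label{thm:general}
Consider the superelliptic curves of degree $\ell$ and rank $N$ over a number
field $K$, and a prime $\p$ of $K$.
\begin{enumerate}[(a)]
\item If $\p\nmid\ell$, the values of $f_\p$ are those listed in Theorem
  \ref{thm:tame}.
\item If $\p\mid\ell$, the values of the Swan conductor at $\p$ are the numbers
  $\delta$ occurring in the admissible triples $(w,i,\delta)$ of Definition
  \ref{def:adm}. If moreover $\ell\leq5$, the values of $f_\p$ are the numbers
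  $2g-\gcd(e,\ell-1)\,i+\delta$ attached to these triples.
\item If $K=\QQ$, then
  \[
     2g-2\lfloor N/2\rfloor\;\leq\; f_\ell\;\leq\;
     2g+\ell N+(\ell-1)\lambda_\ell(N).
  \]
  The upper bound is always attained. The lower bound is attained if
  $N\geq\ell-3$.
\end{enumerate}
\end{theorem}

The upper bound in (c) is that of \cite{BK}. For $\ell\geq7$ and $\p\mid\ell$
we do not obtain the full list of values of $f_\p$ in all cases. Theorem
\ref{thm:wild} says exactly what we prove, and Example \ref{exa:13} shows that
the last statement of (b) is false for $\ell=13$.

Unlike \cite{BBW}, we do not classify stable reductions. The restrictions on
$f_\p$ come from the action of $\mu_\ell$ on the Tate module. The gaps in
Theorem \ref{thm:picard}(a), for instance, are caused by a congruence for the
Swan conductor modulo $\ell-1$. To realize the remaining values we show in
\S~\ref{sec:glue} that two superelliptic curves can be glued so that their
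conductor exponents add. It then suffices to compute the conductor in a few
explicit families. For the most ramified ones we use the Deligne--Milnor
formula, which requires no knowledge of the stable reduction.

\section{Conductors and semistable degenerations}

\subsection{Setup and notation}\label{sec:setup}

Until the end of \S~\ref{sec:tame}, $K$ is a finite extension of $\QQ_p$ with
uniformizer $\pi$. The valuation $v$ on $\bar K$ is normalized by $v(\pi)=1$,
and $e:=v(p)$. We write $\Knr$ for the maximal unramified extension, $I$ for
the inertia group and $P\subset I$ for the wild inertia group. For a finite
extension $L/\Knr$ we write $v_L$ for its normalized valuation and
$I_L\subset I$ for its absolute Galois group.

Let $Y$ be the smooth projective curve given by $y^\ell=F(x)$, with
$F\in K(x)^\times$. Its branch locus $B\subset\PP^1(\bar K)$ consists of the
points where the order of $F$ is prime to $\ell$, and we assume
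$|B|=N+2\geq3$. Neither $Y$ nor $B$ changes if $F$ is replaced by $F^aR^\ell$,
with $\ell\nmid a$ and $R\in K(x)^\times$.

\begin{remark}\label{rem:picard}
Let $\ell=N=3$. The five orders of $F$ at the branch points add up to $0$
modulo $3$. After possibly replacing $F$ by $F^2$, they are therefore
$1,1,1,1,2$ modulo $3$. The last branch point is rational, and moving it to
$\infty$ shows that $Y$ is a Picard curve over $K$.
\end{remark}

Let $J$ be the Jacobian of $Y$. If $p\neq\ell$ put $q:=\ell$. If $p=\ell$, let
$q$ be a prime which is a primitive root modulo $p^2$. Put
$H:=T_q(J)\otimes\QQ_q$; as a representation of $I$ it is isomorphic to
$H^1(Y_{\bar K},\QQ_q)$. The group $\mu_\ell$ acts on $Y_{\bar K}$ with
quotient $\PP^1$. Hence $H$ is a vector space of dimension $N$ over
\[
   \Lambda:=\QQ_q[\mu_\ell]\big/\big(\textstyle\sum_{\zeta}[\zeta]\big)
   \cong\QQ_q(\zeta_\ell),
\]
which is a field of degree $\ell-1$ by the choice of $q$. The Galois action on
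$H$ is semilinear with respect to the Galois action on $\mu_\ell$.

\subsection{The conductor exponent}

The conductor exponent of $Y$ is $f=\epsilon+\delta$, where
$\epsilon:=\codim_{\QQ_q}H^I$ and $\delta:=\Sw(H)$ is the Swan conductor. Both
are integers independent of $q\neq p$ (\cite{SGA7}, \S~4). We call
$(\epsilon,\delta)$ the {\em type} of $Y$.

Let $L/\Knr$ be a finite Galois extension which contains $\zeta_\ell$ and over
which $J$ is semistable. Let $\Gamma$ be its Galois group, with ramification
groups $\Gamma_j$ in the lower numbering. Then $P$ acts on $H$ through
$\Gamma_1$, and
\begin{equation}\label{eq:swan}
   \delta=\sum_{j\geq1}\frac{|\Gamma_j|}{|\Gamma|}\,
   \codim_{\QQ_q}H^{\Gamma_j}.
\end{equation}
Restriction to a tame extension of $\Knr$ of degree $n$ multiplies Swan
conductors by $n$.

For an Eisenstein polynomial $h$ of degree $w$ we put
\[
    s(h):=v(\disc h)-w+1.
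\]
This is the Swan conductor of the permutation representation on the roots of
$h$. For induction from the extension defined by $h$ we have (\cite{Serre},
\S~VI.2)
\begin{equation}\label{eq:ind}
   \Sw(\Ind W)=\Sw(W)+s(h)\dim W .
\end{equation}
The following lemma is due to Ore \cite{Ore}. Like \eqref{eq:ind}, it also
holds over a finite extension of $\Knr$, with the corresponding $v$ and $e$.

\begin{lemma}\label{lem:ore}
Let $w=p^k$ with $k\geq1$. The values of $s(h)$ on the Eisenstein polynomials
of degree $w$ are $ekw$ and the integers $s>0$ with $e\ord_p(s)\,w<s<ekw$.
\end{lemma}

\begin{proof}
Let $\xi$ be a root of $h=x^w+\sum_{j<w}a_jx^j$. The nonzero terms of $h'(\xi)$
have distinct valuations. Hence $s(h)$ is the minimum of $ekw$ and of the
numbers $w\,(e\ord_p(j)+v(a_j)-1)+j$ with $0<j<w$. The valuations
$v(a_j)\geq1$ can be chosen freely.
\end{proof}

We also recall the ramification of Kummer extensions (\cite{FV}, \S~III.2).

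\begin{lemma}\label{lem:kummer}
Let $M/\Knr$ be a finite extension containing $\zeta_p$, and put
$b_M:=pv_M(p)/(p-1)$. The Swan conductor $b$ of a character of $I_M$ of order
$p$ satisfies $b\leq b_M$, and $p\nmid b$ unless $b=b_M$. The Kummer character
of $u\in M^\times$ has $b=b_M$ if $p\nmid v_M(u)$. It has $b=b_M-a$ if
$a:=v_M(u-1)$ is prime to $p$ and $0<a<b_M$.
\end{lemma}

\subsection{Gluing}\label{sec:glue}

We use the following case of Kisin's local constancy theorem (\cite{Kisin},
Theorem 5.1).

\begin{theorem}[Kisin]\label{thm:kisin}
Let $A$ be an abelian scheme over a $K$-variety $U$, and let $q\neq p$. The
isomorphism class of the Galois representation $T_q(A_u)$ is a locally constant
function of $u\in U(K)$, for the $p$-adic topology.
\end{theorem}

\begin{proposition}\label{prop:glue}
For $j=1,2$ let $Y_j/K$ be a superelliptic curve of degree $\ell$ and rank
$N_j$, with $r_j\geq1$ rational branch points. Then there is a superelliptic
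curve $Y/K$ of degree $\ell$ and rank $N_1+N_2$, with $r_1+r_2-2$ rational
branch points, whose type is the sum of the types of $Y_1$ and $Y_2$.
\end{proposition}

\begin{proof}
Move a rational branch point of each curve to $0$, arrange that the defining
function has a simple zero there, and rescale the coordinate. This gives
equations
\[
   Y_1:\;y_1^\ell=x_1F_1(x_1),\qquad Y_2:\;y_2^\ell=x_2F_2(x_2),\qquad
   F_1(0)=F_2(0)=1.
\]
Let $\X\subset\PP^1\times\PP^1\times\mathbb{A}^1$ be the closure of the surface
$x_1x_2=t^\ell$. Its fiber over $t\neq0$ is a projective line. Its fiber over
$t=0$ is the union of the $x_1$-line and the $x_2$-line, which meet at the
origin. Let $\Y$ be the normalization of $\X$ in the extension of degree $\ell$
given by
\[
   y_1^\ell=x_1\,\frac{F_1(x_1)}{F_2(x_2)},\qquad\text{or equivalently}\qquad
   y_2^\ell=x_2\,\frac{F_2(x_2)}{F_1(x_1)},\quad y_2:=t/y_1 .
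\]
The nonzero branch points of $Y_1$ and $Y_2$ define divisors $x_j={\rm const}$
on $\X$. Near $t=0$ they are disjoint, and \'etale over the $t$-line. Along the
$x_1$-line minus the origin, $F_2(x_2)$ is a unit congruent to $1$ modulo $t$.
So there $\Y$ is smooth over the $t$-line, and its fiber at $t=0$ is $Y_1$
minus a point. The same holds for the $x_2$-line and $Y_2$. At the origin the
two right hand sides can replace $x_1,x_2$ as formal coordinates. Hence the
completed local ring of $\Y$ above the origin is $K[[y_1,y_2]]$, with
$t=y_1y_2$.

Thus the fiber $\Y_0$ consists of $Y_1$ and $Y_2$, meeting transversally in one
point. The other fibers $\Y_t$ near $t=0$ are superelliptic curves with
$(N_1+1)+(N_2+1)$ branch points. Over a neighborhood of $t=0$ the relative
Jacobian is an abelian scheme, and its fiber at $0$ is the product of the
Jacobians of $Y_1$ and $Y_2$ (\cite{BLR}, \S\S~9.2, 9.4). By Theorem
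\ref{thm:kisin} we may take $Y:=\Y_t$ for any sufficiently small
$t\in K^\times$.
\end{proof}

We call a finite collection of superelliptic curves a {\em chain} if every
member has a rational branch point, and all but at most two members have at
least two. By Proposition \ref{prop:glue}, a nonempty chain can be glued to a
single curve. Its rank and its type are the sums of those of the members.

\section{The wild case: $p=\ell$}

In this section $p=\ell$. We fix $\varpi\in\bar K$ with $\varpi^{p-1}=-p$, and
put
\[
   d:=\gcd(e,p-1),\qquad m:=(p-1)/d,\qquad E:=\Knr(\zeta_p)=\Knr(\varpi).
\]
Then $[E:\Knr]=m$, and $v_E(\varpi)=e/d$ is prime to $m$. The groups
$P\subset I_E$ act $\Lambda$-linearly on $H$, and we set
\[
    w:=\dim_\Lambda H/H^P,\qquad i:=\dim_\Lambda H^{I_E}.
\]
The group $\Gal(E/\Knr)$ acts faithfully on $\Lambda$, and its fixed field
$\Lambda_0$ has degree $d$ over $\QQ_q$. By Galois descent
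$\dim_{\Lambda_0}H^I=i$. Therefore
\begin{equation}\label{eq:eps}
    \epsilon=2g-di .
\end{equation}
In particular, $i$ is additive under gluing. We write
$\beta(w):=pw+(p-1)\lambda_p(w)$.

\begin{definition}\label{def:adm}
A triple $(w,i,\delta)$ of nonnegative integers is {\em admissible} for the
rank $N$ if it satisfies the following conditions.
\begin{enumerate}
\item[(A1)] We have $w+i\leq N$. If equality holds, then $m$ is odd or $i$ is
  even.
\item[(A2)] We have $\delta\equiv ew\pmod{p-1}$ and $\delta\leq e\beta(w)$. If
  $w>0$, then $\delta>0$.
\item[(A3)] If $w=1$, then $p\nmid\delta$ or $\delta=pe$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:wild}
\begin{enumerate}[(a)]
\item The triple $(w,i,\delta)$ of a superelliptic curve over $K$ of degree $p$
  and rank $N$ is admissible.
\item Let $(w,i,\delta)$ be admissible for $N$. Assume that
  \begin{equation}\label{eq:hyp}
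     2i\leq N-w,\quad\text{or}\quad i\geq m-2,\quad\text{or}\quad
     e/d\ \text{is even}.
  \end{equation}
  Then some superelliptic curve over $K$ of degree $p$ and rank $N$ has type
  $(2g-di,\delta)$.
\item If $m\leq4$, in particular if $p\leq5$, every admissible triple satisfies
  \eqref{eq:hyp}.
\end{enumerate}
\end{theorem}

\subsection{Restrictions on the conductor exponent}

\begin{proof}[Proof of Theorem \ref{thm:wild}(a)]
{\bf Step 1}: Condition (A1). The inequality holds because
$H^{I_E}\subset H^P$. Assume that equality holds and that $m$ is even. The Weil
pairing on $H$ is invariant under $I$ and under $\mu_p$. Since $P$ acts through
a finite group, the pairing is nondegenerate on $H^P$. Since $I$ acts on
$H^P=H^{I_E}$ through a finite group, it is nondegenerate on $H^I$ as well. The
adjoint involution on $\Lambda$ is $\zeta\mapsto\zeta^{-1}$. As $m$ is even, it
is trivial on $\Lambda_0$. So the pairing on $H^I$ is the trace of a
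nondegenerate alternating $\Lambda_0$-bilinear form, and $i$ is even.

\medskip
{\bf Step 2}: The upper bound and (A3). Here we follow the method of \cite{BK}.
The residue field of $\Lambda$ has $Q=q^{p-1}$ elements, and $\ord_p(Q-1)=1$.
So the $p$-part of $|\GL_w(\FF_Q)|$ is $p^{w+\ord_p(w!)}$, which is also the
$p$-part of the order of the monomial group $\mu_p\wr S_w$. The kernel of
$\GL_w(\OO_\Lambda)\to\GL_w(\FF_Q)$ is a pro-$q$ group. By the Sylow theorem
for profinite groups, every finite $p$-subgroup of $\GL_w(\Lambda)$ is
conjugate to a subgroup of $\mu_p\wr S_w$.

Put $K':=L^{\Gamma_1}$ and $n:=[K':\Knr]$, which is prime to $p$. We have shown
that, as a representation of $\Gamma_1$,
\[
   H/H^P\cong\bigoplus_j\Ind\kappa_j,\qquad
   \kappa_j:\Gal(L/L_j)\to\mu_p\subset\Lambda^\times,
\]
where $[L_j:K']=p^{k_j}$ and $\sum_jp^{k_j}=w$. Let $b_j$ be the Swan conductor
of $\kappa_j$, and $h_j$ an Eisenstein polynomial for $L_j/K'$. By
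\eqref{eq:ind} and Lemmas \ref{lem:ore} and \ref{lem:kummer},
\[
   n\delta=(p-1)\sum_j\big(b_j+s(h_j)\big)
   \leq ne\sum_j\big(p^{k_j+1}+(p-1)k_jp^{k_j}\big).
\]
Replacing $p$ parts $p^k$ of a partition by one part $p^{k+1}$ increases
$\sum_jk_jp^{k_j}$. So this sum is at most $\lambda_p(w)$, and
$\delta\leq e\beta(w)$. If $w=1$ then $n\delta=(p-1)b_1$, and Lemma
\ref{lem:kummer} gives (A3). That $\delta>0$ for $w>0$ is clear from
\eqref{eq:swan}.

\medskip
{\bf Step 3}: The congruence. We replace $H$ by $H^{I_L}\oplus H/H^{I_L}$. This
does not change the $\Lambda[P]$-module, and by semistability $I$ now acts
through $\Gamma$. Recall from \cite{Serre}, \S~IV.2, the embeddings
$\theta_0:\Gamma/\Gamma_1\to\bar\FF_p^\times$ and
$\theta_j:\Gamma_j/\Gamma_{j+1}\to\bar\FF_p$ for $j\geq1$. They satisfy
$\theta_j(\tau\gamma\tau^{-1})=\theta_0(\tau)^j\theta_j(\gamma)$. Choose
$\tau\in\Gamma$ such that $\eta:=\theta_0(\tau)$ has order $n$, and define
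$\omega\in\FF_p^\times$ by $\tau(\zeta_p)=\zeta_p^\omega$. Reducing
$\tau(1-\zeta_p)/(1-\zeta_p)$ to the residue field, we find
\[
    \omega=\eta^c,\qquad c:=v_L(1-\zeta_p)=e|\Gamma|/(p-1).
\]

The image $A_j$ of $\theta_j$ is a vector space over the finite field
$\FF_p(\eta^j)$. Hence the order of $\eta^j$ divides $|A_j|-1$, and $n$ divides
$j(|\Gamma_j|-|\Gamma_{j+1}|)$. By partial summation,
\begin{equation}\label{eq:cong1}
   \sigma_j:=\sum_{t=1}^j|\Gamma_t|
   =j|\Gamma_{j+1}|+\sum_{t=1}^jt\big(|\Gamma_t|-|\Gamma_{t+1}|\big)
   \equiv j|\Gamma_{j+1}|\pmod n.
\end{equation}

For $j\geq1$ let $w_j$ be the $\Lambda$-dimension of
$H^{\Gamma_{j+1}}/H^{\Gamma_j}$, so that $\sum_jw_j=w$. This space is a direct
sum of eigenspaces for the nontrivial characters $\kappa\in\Hom(A_j,\mu_p)$. If
$x$ lies in the $\kappa$-eigenspace and $\gamma\in\Gamma_j$, semilinearity
gives
\[
    \gamma\tau x=\tau\big(\kappa(\tau^{-1}\gamma\tau)\,x\big)
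    =\kappa(\tau^{-1}\gamma\tau)^\omega\,\tau x .
\]
So $\tau$ permutes the eigenspaces according to multiplication by
$\omega\eta^{-j}=\eta^{c-j}$ on the $\FF_p(\eta^j)$-vector space
$\Hom(A_j,\mu_p)$. The length of every orbit of nontrivial characters is the
order of $\eta^{c-j}$. This order therefore divides $w_j$, that is,
\begin{equation}\label{eq:cong2}
    w_j\,j\equiv w_j\,c\pmod n .
\end{equation}
Formula \eqref{eq:swan} says that
$|\Gamma_1|\,\delta=\frac{p-1}{n}\sum_jw_j\sigma_j$. Using \eqref{eq:cong1},
\eqref{eq:cong2} and $(p-1)c/n=e|\Gamma_1|$ we obtain
\[
   |\Gamma_1|\,\delta\equiv e|\Gamma_1|\sum_jw_j|\Gamma_{j+1}|\pmod{p-1}.
\]
All group orders in this congruence are powers of $p$. Hence
$\delta\equiv ew\pmod{p-1}$.
\end{proof}

\subsection{Curves with small Swan conductor}

Suppose that $x=\xi+\rho t$ is a change of coordinate over $\bar K$ such that
$F=u\,(1+\varpi^p\Phi(t))$, where $u\in\bar K^\times$ and $\Phi$ is integral
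for the Gauss valuation with respect to $t$. After the substitution
$y=u^{1/p}(1+\varpi z)$, the equation of $Y$ reduces to
\begin{equation}\label{eq:AS}
    W:\;z^p-z=\bar\Phi(t).
\end{equation}
If $\bar\Phi$ is nonconstant and its poles have orders $n_1,\ldots,n_r$ prime
to $p$, then $W$ is irreducible and $2g(W)=(p-1)\big(\sum_j(n_j+1)-2\big)$. If
$g(W)>0$, then $W$ is birational to a component of every semistable reduction
of $Y$. Suppose that distinct Gauss valuations yield curves $W_j$ whose genera
add up to $g$. Then a semistable reduction has no loops and no further
components of positive genus, so that
\begin{equation}\label{eq:sum}
    H\cong\bigoplus_jH^1(W_j,\QQ_q),
\end{equation}
compatibly with the natural action of $I$ (see \cite{BW}, \S~2).

\begin{lemma}\label{lem:tameblocks}
Let $b\in K^\times$. The following curves have $\delta=0$.
\begin{enumerate}[(a)]
\item The curve $y^p=1+bx^n$, with $n\geq2$ prime to $p$. It has rank $n-1$ and
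  a rational branch point. One can choose $b$ such that $i=0$. If
  $\gcd(n,m)=1$, one can also choose $b$ such that $i=n-1$.
\item The curve $y^p=1-x^2$. It has rank $1$. We have $i=1$ if $e/d$ is even,
  and $i=0$ otherwise.
\item The curve $y^p=(1+bx^{m'-1})(1+1/x)$, where $m':=\max(m,2)$ and
  $v(b)=pem'/(p-1)$. It has rank $m'$, and $i=m'$.
\item The curve $y^p=(1+bx)(1+1/x)$, where $v(b)>2pe/(p-1)$. It has rank $2$,
  and $i=1$.
\end{enumerate}
The curves in (b), (c) and (d) have at least two rational branch points.
\end{lemma}

\begin{proof}
The ranks and the branch points can be read off from the equations.

(a) Put $x=\rho t$ with $\rho^n=\varpi^p/b$. Then \eqref{eq:AS} is
$z^p-z=t^n$, which has genus $g$. Let
\[
   n_0:=\gcd\big(n,v_E(\varpi^p/b)\big)=\gcd\big(n,\,pe/d-mv(b)\big).
\]
The group $I_E$ fixes $z$ and multiplies $t$ by the roots of unity of order
dividing $n/n_0$. So $\delta=0$. The quotient curve is $z^p-z=t^{n_0}$, and
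hence $i=n_0-1$. As $pe/d$ is prime to $m$, we can choose $v(b)$ such that
$n_0=1$. If $\gcd(n,m)=1$ we can also achieve $n_0=n$.

(b) This is the case $n=2$, $b=-1$ of the preceding computation.

(c) Note that $pem'/(p-1)$ is an integer and that $1\leq m'-1<p$. Put
$x=\varpi^{-p}t$. Then \eqref{eq:AS} is $z^p-z=ct^{m'-1}+1/t$ with $c\neq0$,
which has genus $g$. The group $I_E$ fixes $t$ and $z$, so it acts trivially on
$H$.

(d) Put $y=1+\varpi z$ and $X=\varpi^{-p}(bx-1/x)$. Then $Y_E$ is the
hyperelliptic curve
\[
    X^2=\varpi^{-2p}\big((y^p-1-b)^2-4b\big).
\]
The right hand side is a monic polynomial in $z$ of degree $2p$ over $\OO_E$,
with reduction $(z^p-z)^2$. So $Y_E$ has a semistable model whose special fiber
consists of two rational curves meeting in $p$ points. Hence $\delta=0$ and
$\dim_{\QQ_q}H^{I_E}=p-1$.
\end{proof}

A {\em block} $[w,\delta]$ is a superelliptic curve over $K$ of degree $p$ and
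rank $w$, with at least two rational branch points, with $i=0$, and with Swan
conductor $\delta$.

\begin{lemma}\label{lem:small}
There is a block $[1,pe]$. There is a block $[w,\delta]$ whenever
$1\leq w\leq p-1$, $0<\delta<pew$, $\delta\equiv ew\pmod{p-1}$ and
$p\nmid\delta$.
\end{lemma}

\begin{proof}
In the second case write $\delta=pew-(p-1)a$. Then $0<a<pew/(p-1)$ and
$p\nmid a$.

For $w=1$ we take $F=u(1-x^2)$, with $u=\pi$ in the first case and $u=1+\pi^a$
in the second. Put $x=\rho t$ with $\rho^2=-\varpi^p$. Then \eqref{eq:AS} is
$z^p-z=t^2$, which has genus $g$.

For $2\leq w\leq p-1$ we take
\[
    F=1+\frac1w\Big(\pi^ax^{w-1}+\frac{w-1}{x}\Big).
\]
The critical points of $F$ in $\bar K^\times$ are the points $1/\theta$ with
$\theta^w=\pi^a$, and the critical values are $u=1+\theta\neq0$. So $F$ has $w$
simple zeros. The remaining branch points are $0$ and $\infty$, and the rank is
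$w$. For each $\theta$ put $x=(1+\rho t)/\theta$, where
$\rho^2=\varpi^p/\theta$. Then $v(\rho)>0$, and
\[
   F=u+\theta\Big(\frac{w-1}{2}(\rho t)^2+\cdots\Big),
\]
where the omitted terms are higher powers of $\rho t$ with integral
coefficients. So \eqref{eq:AS} is $z^p-z=\frac{w-1}{2}t^2$, of genus $(p-1)/2$.
The $w$ Gauss valuations are distinct, because the $w$th roots of unity are
distinct in the residue field. Hence \eqref{eq:sum} applies.

In all cases $\varpi$, $\rho$ and $\theta$ are fixed by $P$. So $P$ preserves
each of the $w$ curves $W$ and fixes $t$. It acts on $z$ by translations,
through the Kummer character of $u$. A nontrivial translation has no invariants
in $H^1(W,\QQ_q)$, which has dimension $p-1$. By Lemma \ref{lem:kummer},
applied over a tame extension containing $\varpi$, $\rho$ and $\theta$, the
Kummer character is nontrivial, so that $i=0$. The same lemma shows that each
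$W$ contributes $pe$ to the Swan conductor if $u=\pi$, and $pe-(p-1)a/w$
otherwise.
\end{proof}

\subsection{Curves with large Swan conductor}

Let $\Y$ be a regular, proper and flat model of $Y$ over $\OO_K$, with
geometric special fiber $\Yb$. Assume that $\Y$ is smooth over $\OO_K$ outside
one rational point of the special fiber, near which it is a plane curve
$G(x,y)=0$. Let $\mu$ be the length of $\OO_K[x,y]/(G,G_x,G_y)$ at this point.
The {\em Deligne--Milnor formula} states that
\begin{equation}\label{eq:DM}
    \mu=\chi(\Yb)-(2-2g)+\delta,
\end{equation}
where $\chi$ is the \'etale Euler characteristic. For curves it is a
consequence of Bloch's conductor formula \cite{Bloch}; see \cite{Orgogozo}.

\begin{proposition}\label{prop:large}
Let $h\in\OO_K[x]$ be an Eisenstein polynomial of degree $w=p^k$, $k\geq1$.
\begin{enumerate}[(a)]
\item The curve $xy^p=h(x)$ is a block $[w,\;pew+(p-1)s(h)]$.
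\item The curve $y^p=(1+x)h(x)$ is a block $[w,\;pew+(p-1)(s(h)-1)]$.
\end{enumerate}
Consequently, there is a block $[w,pew+(p-1)s]$ for every $s$ with
$0\leq s\leq ekw$.
\end{proposition}

\begin{proof}
Write the equation as $G:=l_2y^p-l_1h=0$, with $(l_1,l_2)=(1,x)$ in Case (a)
and $(l_1,l_2)=(1+x,1)$ in Case (b). The branch points are the roots of $h$,
the point $\infty$, and the point $0$, respectively $-1$. So the rank is $w$.

Consider the $\PP^1$-bundle over $\PP^1_{\OO_K}$ with fiber coordinate $y$ for
$x\neq\infty$ and $y/x^{w/p}$ for $x\neq0$. Let $\Y$ be the closure of the
curve $G=0$ in this bundle. Writing $y=Y_1/Y_0$, the special fiber over the
first chart is
\[
    l_2Y_1^p-l_1x^wY_0^p=0 .
\]
Since $p\mid w$, this equation and its derivative with respect to $x$ form a
linear system in $Y_1^p$ and $x^wY_0^p$, with determinant $\pm1$. So the only
singular point on this chart is $x=y=0$. Over the second chart the equation is
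$l_2^*Y_1^p=l_1^*Y_0^p$, where $l_j^*=l_j/x$ is linear in $1/x$. The same
argument shows that there is no singular point there. The affine curve $G=0$
over $K$ is smooth, because $l_1l_2h$ is separable. Finally, $\Y$ is regular at
the origin, because $h(0)$ is a uniformizer. So \eqref{eq:DM} applies.

In Case (b) the map $\Yb\to\PP^1$ is finite and radicial, and $\chi(\Yb)=2$. In
Case (a), $\Yb$ consists of a radicial cover of $\PP^1$ and the line $x=0$,
which meet in one point. Thus $\chi(\Yb)=3$. In both cases $\Yb$ is reduced and
$H^1(\Yb,\QQ_q)=0$. Since ${\rm Pic}^0_{\Y/\OO_K}$ is the identity component of
the N\'eron model of $J$ (\cite{BLR}, \S~9.5, Theorem 4), we get $H^I=0$. So
$i=0$.

It remains to compute $\mu$. Put $R:=\OO_K[x,y]/(G,G_x)$, and let
$D:=s(h)+w-1$ be the length of $\OO_K[x]/(h,h')$. In Case (a),
\[
   R=\OO_K[x,y]/(xh'-h,\;y^p-h'),\qquad G_y=pxy^{p-1}.
\]
Up to a unit, $xh'-h$ is an Eisenstein polynomial of degree $w$. So $R$ is
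local, and free of rank $pw$ over $\OO_K$. The quotients $R/(p)$, $R/(x)$ and
$R/(y)$ have lengths $pew$, $p$ and $D$. Hence $\mu=pew+p+(p-1)D$, and
\[
   \delta=\mu-3+2-(p-1)w=pew+(p-1)s(h).
\]
In Case (b) put $F:=(1+x)h$. Then
\[
   R=\OO_K[x,y]/(F',\;y^p-F),\qquad G_y=py^{p-1}.
\]
The polynomial $F'$ has degree $w$ and reduces to $x^w$. So $R$ is again local
and free of rank $pw$. As $1+x$ is a unit in $R$, the length of $R/(y)$ is $D$.
Hence $\mu=pew+(p-1)D$, and $\delta=\mu-(p-1)w=pew+(p-1)(s(h)-1)$.

For the last statement we apply Lemma \ref{lem:ore}. If $s=ekw$ or $p\nmid s$,
use (a) with $s(h)=s$. Otherwise use (b) with $s(h)=s+1$.
\end{proof}

\subsection{Realizing the admissible triples}

\begin{lemma}\label{lem:assemble}
If $(w,\delta)$ satisfies {\rm(A2)} and {\rm(A3)}, there is a collection of
blocks of total rank at most $w$ and total Swan conductor $\delta$.
\end{lemma}

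\begin{proof}
For $w=0$ take the empty collection. Suppose that $\delta\geq pew$. Then
$\delta=pew+(p-1)s$ with $0\leq s\leq e\lambda_p(w)$. Write
$w=\sum_jp^{k_j}$ according to its $p$-adic expansion, and $s=\sum_js_j$ with
$0\leq s_j\leq ek_jp^{k_j}$. Use Proposition \ref{prop:large} if $k_j\geq1$,
and the block $[1,pe]$ if $k_j=0$.

For $0<\delta<pew$ we use Lemma \ref{lem:small} and induction on $w$. If $w=1$
or $\delta=pe$, one block of rank $1$ suffices. For $w\geq2$ there are four
further cases.
\begin{itemize}
\item $\delta<pe$ and $p\nmid\delta$. Use $[w',\delta]$, where
  $1\leq w'\leq p-1$ and $w'\equiv w\pmod{p-1}$.
\item $\delta<pe$ and $p\mid\delta$. Use $[1,\delta_1]$, where
  $1\leq\delta_1\leq p-1$ and $\delta_1\equiv e\pmod{p-1}$, and apply induction
  to $(w-1,\delta-\delta_1)$.
\item $\delta>pe$ and $w\geq3$. Use $[1,pe]$, and apply induction to
  $(w-1,\delta-pe)$.
\item $\delta>pe$ and $w=2$. If $p\nmid\delta$ use $[2,\delta]$. Otherwise
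  $\delta\leq2pe-p$, and we use $[1,pe-p+1]$ and $[1,\delta-pe+p-1]$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wild}(b) and (c)]
Lemma \ref{lem:assemble} gives blocks of total rank $w'\leq w$ and total Swan
conductor $\delta$. Put $M:=N-w'\geq N-w$. Then $i\leq M$, and $i=M$ only if
$m$ is odd or $i$ is even. By \S~\ref{sec:glue} it suffices to find curves from
Lemma \ref{lem:tameblocks} whose ranks add up to $M$ and whose invariants $i$
add up to the given $i$, using at most two curves of the form (a). In this
proof, (a)--(d) refer to that lemma, and a curve (a) with $n=1$ is to be
omitted.

\medskip
{\bf Case 1}: $e/d$ is even. Write $M-i=(n_1-1)+(n_2-1)$ with $n_1,n_2\geq1$
prime to $p$; one can take $n_2\in\{1,2\}$. Use $i$ copies of (b), and the
curves (a) with $n=n_1,n_2$ and invariant $0$.

\medskip
{\bf Case 2}: $e/d$ is odd. Now (b) has invariant $0$, so it is enough to reach
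the given $i$ with total rank at most $M$. If $2i\leq M$, use $i$ copies of
(d). Otherwise $i\geq m-2$ by \eqref{eq:hyp}. If $m$ is even and $i$ is odd,
then $i+1\leq M$; we use one copy of (d) and put $i_0:=i-1$. In all other cases
put $i_0:=i$. Then $i_0\geq m-3$, and $i_0$ is even if $m$ is even. We claim
that
\[
   i_0=(n_1-1)+(n_2-1)+jm',\qquad j\geq0,\quad n_1,n_2\geq1,\quad
   \gcd(n_1n_2,pm)=1 .
\]
For $m=1$ take $n_1=1$ and $n_2\in\{1,2\}$. For $m\geq2$, the Chinese remainder
theorem shows that $i_0+2$ is a sum of two units modulo $m$. Represent them by
$n_1,n_2\in\{1,\ldots,m-1\}$. These are prime to $p$ because $m<p$, and
$j\geq0$ because $i_0+2-n_1-n_2>-m$. This proves the claim. Now use $j$ copies
of (c), and the curves (a) with $n=n_1,n_2$ and invariant $n-1$. This finishes
the construction.

\medskip
Finally, let $m\leq4$. Then \eqref{eq:hyp} can only fail if $i=1$, $N-w=1$ and
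$m=4$. This is excluded by (A1).
\end{proof}

\begin{corollary}\label{cor:three}
Let $p=\ell=3$ and $g\geq3$. The conductor exponents of the superelliptic
curves of degree $3$ and genus $g$ over $K$ are the following.
\begin{enumerate}[(a)]
\item For $e$ odd: the integers $f$ with
  $2\lceil g/2\rceil\leq f\leq2g+e\beta(g)$ such that $f\equiv g\pmod2$ or
  $f\leq2g+e\beta(g-1)$.
\item For $e$ even: the even integers $f$ with $0\leq f\leq2g+e\beta(g)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Here $N=g$, and the exponents are the numbers $2g-di+\delta$ attached to the
admissible triples. Let $e$ be odd, so that $d=1$ and $m=2$. By (A1) we have
$i\leq2\lfloor g/2\rfloor$. If $w=g$ then $i=0$ and $f\equiv g\pmod2$. If $w<g$
then $f\leq2g+e\beta(g-1)$. So the conditions are necessary. The values
$f\leq2g$ are obtained with $w=0$, and the others with $i=0$ and
$w\in\{g-1,g\}$. If $e$ is even, then $d=2$, $m=1$ and $\delta$ is even. All
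the values in (b) are obtained with $w\in\{0,g\}$.
\end{proof}

\subsection{Examples}

\begin{example}
For Picard curves over $\QQ_3$, Theorem \ref{thm:wild} gives the following
complete list of types.
\[
\begin{array}{c|l}
  \epsilon&\delta\\ \hline
  4&0,1,3\\
  5&0,1,3\\
  6&0,1,2,3,4,5,6,7,9,11,13,15
\end{array}
\]
In particular, there are wildly ramified Picard curves with $f_3=5$ and
$f_3=6$. (This corrects Theorem 3.6(a) of \cite{BBW}.) By Proposition
\ref{prop:large}, with $x$ replaced by $1/x$ in Case (a), the exponents
$15,17,19,21$ are attained by $y^3=F(x)$ with $F$ equal to
\[
   (x+1)(x^3+3x+3),\qquad 3x^4+3x^3+x,\qquad 3x^4+3x^2+x,\qquad 3x^4+x,
\]
respectively. For the Picard curves with good reduction outside $3$, classified
in \cite{MR}, the values $f_3=10,11,12,13,15,17,19,21$ are reported in
\cite{BBW}, Example 5.3. The congruence in (A2) explains the gaps in that list.
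\end{example}

\begin{example}\label{exa:13}
Hypothesis \eqref{eq:hyp} cannot be omitted. Let $K=\QQ_{13}$ and $N=2$, so
that $g=m=12$. The triple $(0,2,0)$ is admissible. Suppose that a curve $Y$ has
the corresponding type $(22,0)$. Then $J$ has good reduction over $E$, so $Y$
has stable reduction of compact type over $E$. A generator $\tau$ of
$\Gal(E/\Knr)$ acts on the stable reduction, with $\tau^{12}=1$. It conjugates
the action of $\mu_{13}$ by a primitive root $\omega\in\FF_{13}^\times$.

As $g<13$, every component $W$ of positive genus is preserved by $\mu_{13}$.
The quotient is rational because $H^{\mu_{13}}=0$. So $W$ has the form
\eqref{eq:AS}. By the genus formula, either there are two such components, each
with a single pole of order $2$, or there is one, with a single pole of order
$3$ or with two simple poles. In each case $\tau^2$ preserves $W$ and fixes the
poles. Let $\eta$ be its eigenvalue on the tangent space of the $t$-line at a
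pole of order $n$. Then $\eta^6=1$. Comparing leading terms in \eqref{eq:AS}
gives $\eta^n=\omega^{\pm2}$, with the same sign at all poles. Since $\omega^2$
has order $6$, this excludes $n=2$ and $n=3$. At two simple poles the
eigenvalues are inverse to each other, which gives the contradiction
$\omega^4=1$.
\end{example}

\section{The tame case: $p\neq\ell$}\label{sec:tame}

Now let $p\neq\ell$. For $n\geq2$ put $\lambda_p^*(n):=\lambda_p(n)-n$ if $n$
is a power of $p$, and $\lambda_p^*(n):=\lambda_p(n)$ otherwise. This is the
maximum of $\sum_jk_jp^{k_j}$ over the partitions $n=\sum_jp^{k_j}$ with at
least two parts.

\begin{theorem}\label{thm:tame}
The conductor exponents of the superelliptic curves of degree $\ell$ and rank
$N$ over $K$ are the numbers $(\ell-1)a$, where $a$ is an integer with
\[
    0\leq a\leq N+e\lambda_p^*(N+2),
\]
with one exception: if $N+1=p^k$, the values $a=N+jp^k$ with $e(k-1)<j<ek$ do
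not occur.
\end{theorem}

Formulas for the conductor exponent at primes not dividing the degree are
known; see \cite{BW}, \cite{Kohls}, Theorem 4.1.4, and \cite{Spencer}. We claim
no novelty for the following lemma. Its proof uses the description of
$J[1-\zeta]$ from \cite{PS}. We write $\Sw(B)$ for the Swan conductor of the
permutation representation on the branch locus.

\begin{lemma}\label{lem:branch}
Let $r$ be the number of orbits of $P$ on $B$. Then $r\geq2$, and
\[
    f=(\ell-1)\big(N-i+\Sw(B)\big)
\]
for an integer $i$ with $0\leq i\leq r-2$.
\end{lemma}

\begin{proof}
Recall that $q=\ell$. The group $I$ acts $\Lambda$-linearly, and we put
$i:=\dim_\Lambda H^I$. Let $\zeta$ generate $\mu_\ell$. The module $T_\ell(J)$
is free of rank $N$ over $\ZZ_\ell[\zeta]$, and its reduction modulo $1-\zeta$
is isomorphic to $J[1-\zeta]$. The divisors supported on the ramification
points give an $I$-equivariant map from the degree zero part of $\FF_\ell^B$ to
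$J[1-\zeta]$. A function with $\mu_\ell$-invariant divisor has the form
$y^jR(x)$. So the kernel lies in the line spanned by $(\ord_b F)_{b\in B}$.
Counting dimensions, the kernel is this line and the map is surjective.

For a closed subgroup $P'\subset P$, taking invariants is exact because
$p\neq\ell$. Hence $\dim_\Lambda H^{P'}=|B/P'|-2$. For $P'=P$ this gives
$0\leq i\leq r-2$. Applied to the ramification groups, it gives
$\delta=(\ell-1)\Sw(B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tame}]
Put $a:=f/(\ell-1)$, and let $p^{k_1},\ldots,p^{k_r}$ be the lengths of the
orbits of $P$ on $B$. Lemma \ref{lem:ore}, applied over a tame extension over
which each orbit is defined, gives $\Sw(B)\leq e\sum_jk_jp^{k_j}$. Since
$r\geq2$, the upper bound follows.

Suppose that $N+1=p^k$ and $a>N+e(k-1)p^k$. Some orbit has length $1$, and the
lengths of the others add up to $p^k$. As $\Sw(B)>e(k-1)p^k$, there is only one
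other orbit. So $r=2$, $i=0$ and $a=N+s(h)$ for an Eisenstein polynomial $h$ of
degree $p^k$ over $\Knr$. By Lemma \ref{lem:ore} the exceptional values do not
occur.

For the converse, choose a partition $N+2=\sum_{j=1}^rp^{k_j}$ with $r\geq2$,
and Eisenstein polynomials $h_j$ of degree $p^{k_j}$.

\medskip
{\bf Claim}: For $0\leq i\leq r-2$, the value $a=N-i+\sum_js(h_j)$ occurs.

\medskip
The curve $y^\ell=cx(x-1)$ has rank $1$ and three rational branch points. For
$c=1$ it has good reduction, so $a=0$. For $c=\pi$ it is a twist by a
nontrivial tame character of $I$, so $a=1$. If $k_j\geq1$, the curve
$y^\ell=h_j(x)$ has rank $p^{k_j}-1$ and the rational branch point $\infty$. By
Lemma \ref{lem:branch} it has $a=p^{k_j}-1+s(h_j)$. If $r\geq3$, glue $r-2$
curves of the first kind, exactly $i$ of them with $c=1$. The result has $r$
rational branch points, and we glue the curves of the second kind to it. If
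$r=2$, there are one or two curves of the second kind, and they form a chain.
This proves the claim.

Taking all $k_j=0$ gives the values $0\leq a\leq N$. It remains to treat
$a=N+s$ with $0<s\leq e\lambda^*_p(N+2)$. For $k\geq1$ put $t_k:=ekp^k$ and
\[
   X_k:=\{0,t_k\}\cup\{s\mid 0<s<t_k,\ p\nmid s\}.
\]
By Lemma \ref{lem:ore}, a part $p^k$ can contribute any element of $X_k$ to
$\sum_js(h_j)$. (For the element $0$, split it into parts equal to $1$.) The
sum $X_k+X_{k'}$ contains every integer $s$ with $0<s<t_k+t_{k'}$. Indeed, if
$p\nmid s$, use $s+0$ or $t_k+(s-t_k)$. If $p\mid s$, use $(s-1)+1$ or
$(t_k-1)+(s-t_k+1)$. Consecutive elements of $X_k$ differ by at most $2$, so
every sum of two or more sets $X_k$ is a full interval of integers.

Now take a partition realizing $\lambda_p^*(N+2)$. If it has two or more parts
$>1$, we are done. So assume that it has exactly one part $p^k>1$. If $r\geq3$,
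we obtain $s\notin X_k$ from $s+1\in X_k$ and $i=1$. If $r=2$, then $N+1=p^k$.
In this case Lemma \ref{lem:ore} provides the nonexceptional values
$s>e(k-1)p^k$. Smaller positive values exist only if $k\geq2$. They come from
the partition with $p$ parts $p^{k-1}$ and one part $1$.
\end{proof}

\section{Curves over number fields with prescribed conductor exponents}

Now let $K$ be a number field. A superelliptic curve over the completion $K_\p$
has an equation $y^\ell=c\prod_{a=1}^{\ell-1}F_a^a$, where the $F_a$ are monic
polynomials whose product is separable. For fixed degrees, these curves form a
smooth family over an open subset of an affine space. By Theorem
\ref{thm:kisin} we may replace the coefficients by nearby elements of $K$
without changing the type at $\p$. So the same types occur over $K$ and over
$K_\p$.

\begin{proof}[Proof of Theorem \ref{thm:general}]
Statement (a) now follows from Theorem \ref{thm:tame}. If $(w,i,\delta)$ is
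admissible, then $(w,0,\delta)$ is admissible and satisfies \eqref{eq:hyp}. So
(b) follows from Theorem \ref{thm:wild}. In (c) we have $e=d=1$ and
$m=\ell-1$. Conditions (A1) and (A2) give $i\leq2\lfloor N/2\rfloor$ and
$\delta\leq\beta(N)$, which are the two bounds. They correspond to the
admissible triples $(0,2\lfloor N/2\rfloor,0)$ and $(N,0,\beta(N))$. The second
always satisfies \eqref{eq:hyp}, and the first does if $N\geq\ell-3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:picard}]
By Remark \ref{rem:picard} this is the case $\ell=N=3$. For $p=3$ we have
$\beta(2)=6$ and $\beta(3)=15$, and Corollary \ref{cor:three} gives (a) and
(b). We have $\lambda_2^*(5)=8$ and $N+1=2^2$, while $\lambda_p^*(5)=0$ for
$p\geq5$. So Theorem \ref{thm:tame} gives (c) and (d). Given Picard curves
$y^3=F_\p(x)$ over finitely many completions $K_\p$, weak approximation yields
a quartic $F\in K[x]$ which is close to every $F_\p$. By Theorem
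\ref{thm:kisin}, the curve $y^3=F(x)$ has the prescribed exponents.
\end{proof}

\begin{example}
Let $F$ be an Eisenstein quartic at $2$. By Lemma \ref{lem:branch}, the curve
$y^3=F(x)$ over $\QQ$ has $f_2=2\ord_2(\disc F)$. So $y^3=x^4+2$ attains the
maximum $f_2=22$. For $F=x^4+14x^2+72x-41$ the polynomial
$F(x+1)=x^4+4x^3+20x^2+104x+46$ is Eisenstein, and $\ord_2(\disc F)=10$. Hence
$f_2=20$. This replaces the odd value $19$ stated in \cite{BBW}, Example 5.5.
\end{example}

Theorem \ref{thm:wild} leaves the following question open. It arises only for
$\ell\geq7$.

\begin{problem}
Let $p=\ell$, $m\geq5$ and $e/d$ odd. Decide for which admissible triples with
$(N-w)/2<i<m-2$ there is a superelliptic curve of type $(2g-di,\delta)$.
\end{problem}

\end{document}
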